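# States of Any Multiplicity in the Lund String Fragmentation Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known ways to generate the Lund area law exactly either stop at six hadrons or come without a bound on the rejection rate. This note gives an exact generator for any number $n$ of hadrons. We prove that it needs on average fewer than $8\,[\,n-1+(b/e)\sum_{j<k}m_jm_k\,]$ trials per event, for all masses and at every energy above threshold. The same bound encloses all $n$-body weights between explicit expressions. If the multiplicity and the flavors are generated as well, from a finite hadron spectrum, the mean number of trials is $O(\ln^2 s)$.

## 1 Introduction

In the Lund Model [1] a hadronic final state is weighted by its phase space and by the exponential of the area swept out by the string. JETSET and PYTHIA [2] replace this law by a cascade, which is closed by an approximate two-body joining step. Andersson and Hu [3] showed that the approximation is visible in few-body states, and they generated two to six hadrons directly from the area law. Here we remove the limit on the multiplicity and prove that the cost of exact generation stays polynomial in it, uniformly in the energy.

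We first recall the model and the earlier implementations. The next section constructs the generator and bounds its efficiency, and the last section draws some consequences. The auxiliary proofs are in the appendices.

We consider a $q\bar q$ string without gluons, with light-cone momenta $P_\pm$ and $s=P_+P_-$. As in [3] the transverse momenta are chosen first, so that $m_j>0$ is the given transverse mass of the hadron of rank $j$. Apart from constant factors the area law is

$$
dP_n=\prod_{j=1}^n \big[dp_{+j}\,dp_{-j}\,\delta(p_{+j}p_{-j}-m_j^2)\big]\;\delta^2\Big(\sum_j p_j-P\Big)\,e^{-b\mathcal A},\qquad 
\mathcal A=\sum_{j\le k}p_{-j}\,p_{+k},\tag{1}
$$

with $b>0$. Its integral is called $R_n(s)$. In the cascade each hadron takes a fraction $z$ of the remaining positive light-cone momentum, with the density

$$
f_a(z;m^2)=\frac{(1-z)^a}{z\,\psi_a(m^2)}\,e^{-bm^2(1-z)/z},\qquad a>-1 .\tag{2}
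$$

With $u=(1-z)/z$ the normalization is

$$
\psi_a(s)=\int_0^\infty\frac{du}{u}\Big(\frac{u}{1+u}\Big)^{a+1}e^{-bsu}.\tag{3}
$$

This is a confluent hypergeometric function, and it decreases with $s$.

In [3] the cases $n=2,3$ of Eq. (1) are solved, and $n=4,5,6$ are built from two such clusters. This is the basis of the program LUARLW [4]. Andersson and Söderberg [5] diagonalized the cascade and obtained integral transforms of $R_n$ for all $n$, but left open the inversion to physical $s$.

The closest earlier work is by Edén [6]. His algorithm is exact for any multiplicity and includes flavors and transverse momenta. It produces a cluster with the cascade, attaches two more hadrons, and rejects against a maximal weight which in practice is found empirically. He quotes an efficiency of about $1/30$ for one hadron species at 10 GeV. He derives no lower bound on the efficiency, and at high energies he returns to the asymptotic cascade. More recently Menzo [7] has conditioned the cascade, in the chiral limit, to end in a given mass window by means of a Doob transform. He notes that the cost of the exact area-law methods scales poorly with the multiplicity.

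Our result is the following. Define

$$
M=\sum_j m_j,\qquad U=\sum_j m_j^2,\qquad W=\sum_{j<k}m_jm_k,\qquad s=U+2W\cosh\xi_s ,
$$

where $\xi_s>0$ above the threshold $s=M^2$.

> *For every $n\ge2$, all $m_j>0$, $b>0$ and $s>M^2$, the procedure of Section 2 produces independent events distributed exactly according to Eq. (1). The mean number of trials per event is less than $8D$, where*
> $$D=n-1+bW\min(\xi_s,\,1/e).\tag{4}$$

A trial consists of $n$ cascade steps and the solution of one monotonic equation. To our knowledge no polynomial bound of this kind has been obtained before for the area law.

Some of the ingredients are old. The factorization of the cascade is from [1]. Rescaling the rapidities to conserve energy and momentum goes back to Jadach [8]. Generating an unconstrained ensemble, with a suitably chosen temperature, and then rescaling it is the idea of RAMBO and MAMBO [9]. What we add is to treat $a$ as a free sampling parameter, to find an explicit acceptance probability that never exceeds one, and to prove that one value of $a$ always makes it large enough.

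## 2 Formalism

We write $p_{\pm j}=m_je^{\pm y_j}$ and use the relative rapidities $x_j=y_j-y_n$. They form a vector $x\in\mathbb R^{n-1}$, and we put $x_{jk}=x_j-x_k$. The squared mass of the hadronic system and the area are given by

$$
S(x)=U+2\sum_{j<k}m_jm_k\cosh x_{jk},\qquad 
b\mathcal A=bU+V(x),\qquad V(x)=b\sum_{j<k}m_jm_k\,e^{-x_{jk}} .
$$

Each mass-shell factor in Eq. (1) equals $dy_j$. The integral over $y_n$ turns the two remaining delta functions into $\delta(S-s)$, so that

$$
dP_n=e^{-bU}\,\delta\big(S(x)-s\big)\,d\mu(x),\qquad d\mu=e^{-V(x)}\,d^{n-1}x .\tag{5}
$$

For two particles the constraint fixes the size of the rapidity difference. Its counterpart for $n$ particles is the quantity $\xi(x)\ge 0$ defined by $S=U+2W\cosh\xi$, that is

$$
\cosh\xi(x)=\overline{\cosh x_{jk}} .\tag{6}
$$

The bar denotes the average over the pairs $j<k$ with the weights $m_jm_k/W$. Energy-momentum conservation now reads $\xi(x)=\xi_s$. Both $V$ and $\xi$ are convex functions of $x$. For $V$ this is evident, and for $\xi$ it is shown in Appendix 1.

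Next we recall the distribution of a cascade cluster [1,5]. Let $z_1,\dots,z_n$ be independent, with the densities $f_a(z_j;m_j^2)$, and put

$$
\zeta_j=z_j\prod_{k<j}(1-z_k),\qquad Z=\sum_j\zeta_j,\qquad x_j=\ln\frac{\zeta_j\,m_n}{\zeta_n\,m_j}.\tag{7}
$$

The variables $(x,Z)$ range over $\mathbb R^{n-1}\times(0,1)$, and

$$
\prod_j\frac{dz_j}{z_j}=\prod_j\frac{d\zeta_j}{\zeta_j}=d^{n-1}x\,\frac{dZ}{Z},\qquad \prod_j(1-z_j)=1-Z,
$$

$$
b\sum_j m_j^2\,\frac{1-z_j}{z_j}=b\sum_j\frac{m_j^2}{\zeta_j}\Big(1-Z+\sum_{k>j}\zeta_k\Big)=bS\,\frac{1-Z}{Z}+V .
$$

After integration over $Z$, the normalized distribution of $x$ is therefore

$$
\frac{\psi_a\big(S(x)\big)\,d\mu(x)}{\prod_j\psi_a(m_j^2)} .\tag{8}
$$

At a given cluster mass this is the area law, whatever the value of $a$. We may thus use $a$ to steer the cluster mass towards $\sqrt s$. The remaining mismatch will be removed by stretching the rapidities.

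To this end we write $x=r\omega$, with $\omega$ a unit vector ($\omega=\pm1$ for $n=2$). Along each ray $\xi$ is convex and increases from $0$ to $\infty$. The inverse function $r(\xi)$ is then concave with $r(0)=0$, so neither $dr/d\xi$ nor $r/\xi$ increases. In these variables

$$
d\mu=\rho(\xi,\omega)\,d\xi\,d\omega,\qquad \rho=r^{n-2}\,\frac{dr}{d\xi}\,e^{-V(r\omega)} .
$$

For all real $y$ we have $ye^{-y}\le 1/e$ and $ye^{-y}\le|y|$. Jensen's inequality applied to Eq. (6) gives $\overline{|x_{jk}|}\le\xi$. Hence, for $\xi\le\xi_s$,

$$
-r\frac{\partial V}{\partial r}=bW\;\overline{x_{jk}e^{-x_{jk}}}\;\le\; bW\min(\xi_s,1/e)\equiv\beta .
$$

Since $D-1=n-2+\beta\ge0$, none of the three factors in

$$
\frac{\rho}{\xi^{D-1}}=\big(r^{-\beta}e^{-V}\big)\,\Big(\frac r\xi\Big)^{D-1}\,\frac{dr}{d\xi}
$$

increases on $0<\xi\le\xi_s$. We conclude that

$$
q\equiv\Big(\frac{\xi}{\xi_s}\Big)^{D-1}\frac{\rho(\xi_s,\omega)}{\rho(\xi,\omega)}\le1\qquad\text{for }0<\xi\le\xi_s .\tag{9}
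$$

To make $q$ explicit, let $T(x)=\tfrac12\,x\cdot\nabla S=\sum_{j<k}m_jm_k\,x_{jk}\sinh x_{jk}$. Then $dr/d\xi=rW\sinh\xi/T$. One trial of the generator is as follows.

1. Draw $z_1,\dots,z_n$ from Eq. (2), and form $x$ and $\xi=\xi(x)$ by Eqs. (7) and (6). Reject if $\xi>\xi_s$.
2. Find the number $\ell\ge1$ for which $\xi(\ell x)=\xi_s$.
3. Accept with the probability
$$
q=\ell^{\,n-1}\Big(\frac{\xi}{\xi_s}\Big)^{D-1}\,\frac{T(x)\,\sinh\xi_s}{T(\ell x)\,\sinh\xi}\;e^{V(x)-V(\ell x)} .
$$
4. If the trial is accepted, put $p_{+j}=P_+\,m_je^{\ell x_j}/\sum_k m_ke^{\ell x_k}$ and $p_{-j}=m_j^2/p_{+j}$.

The functions $S$, $T$ and $V$ each take $O(n)$ operations, because $S=(\sum m_je^{x_j})(\sum m_je^{-x_j})$ and $V$ is a running sum. By convexity the root in step 2 is at most $\xi_s/\xi$, and Newton's method started there converges monotonically. As usual, exactness is meant in real arithmetic.

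We now show that the accepted events are correctly distributed. Put $h_a(\xi)=\psi_a(U+2W\cosh\xi)$. By Eqs. (8) and (9), the probability that a trial is accepted with its direction in $d\omega$ is

$$
\frac{d\omega}{\prod_j\psi_a(m_j^2)}\int_0^{\xi_s}h_a\,\rho\,q\;d\xi=\frac{I(a)}{\prod_j\psi_a(m_j^2)}\;\rho(\xi_s,\omega)\,d\omega,\qquad 
I(a)=\int_0^{\xi_s}\Big(\frac{\xi}{\xi_s}\Big)^{D-1}h_a(\xi)\,d\xi .
$$

On the other hand, Eq. (5) says that $dP_n=e^{-bU}\rho(\xi_s,\omega)\,d\omega/(2W\sinh\xi_s)$. The two distributions are proportional, so the procedure is exact for every $a>-1$.

It remains to choose $a$. Let $F(\xi)$ be the $\mu$-measure of the set where $\xi(x)\le\xi$, so that $F'(\xi)=\int\rho(\xi,\omega)\,d\omega$. The $n$-body weight and the acceptance probability $\epsilon$ are

$$
R_n(s)=\frac{e^{-bU}F'(\xi_s)}{2W\sinh\xi_s},\qquad \epsilon(a)=\frac{F'(\xi_s)\,I(a)}{\prod_j\psi_a(m_j^2)} .\tag{10}
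$$

As $h_a$ decreases, $I(a)\ge\psi_a(s)\,\xi_s/D$. This gives

$$
\epsilon(a)\ge\frac{\xi_sF'(\xi_s)}{D\,B(a)},\qquad B(a)=\frac{\prod_j\psi_a(m_j^2)}{\psi_a(s)} .\tag{11}
$$

We choose for $a$ the point $a_*$ where the known function $B$ has its minimum (Appendix 2). To compare this minimum with the unknown $F'(\xi_s)$ we need three facts. Two of them use Prékopa's theorem [10]: if a function of several variables is log-concave, so is its integral over some of them.

(i) *$\ln F$ is concave.* The set of pairs $(x,\xi)$ with $\xi(x)\le\xi$ is convex. Its indicator function multiplied by $e^{-V(x)}$ is therefore log-concave, and $F$ is the integral of this product over $x$. With $\theta=F'(\xi_s)/F(\xi_s)$ it follows that

$$
F(\xi)\le F(\xi_s)\,e^{\theta(\xi-\xi_s)}\qquad\text{for all }\xi\ge0 .
$$

(ii) *$F$ never grows slowly.* We show in Appendix 1 that, for all values of the parameters,

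$$
\theta\,\xi_s\ge\frac1{2\sqrt2}.\tag{12}
$$

(iii) *$\ln h_a$ is concave, and its slope at $\xi_s$ can be given any negative value.* With $u=e^v$ and $s=e^t$, the logarithm of the integrand in Eq. (3) is

$$
(a+1)\big[v-\ln(1+e^v)\big]-be^{t+v},\tag{13}
$$

which is concave in $(t,v)$. Thus $\ln\psi_a(e^t)$ is concave and decreasing in $t$. Since $t=\ln(U+2W\cosh\xi)$ is convex in $\xi$, the function $\ln h_a$ is concave. With $\sigma=-h_a'(\xi_s)/h_a(\xi_s)$ we obtain

$$
h_a(\xi)\le\psi_a(s)\,e^{-\sigma(\xi-\xi_s)}\qquad\text{for all }\xi\ge0 .
$$

Appendix 2 shows that $\sigma$ takes every positive value as $a$ runs from $-1$ to $\infty$.

Now take a value of $a$ for which $\sigma=\theta+1/(2\xi_s)$. The normalization of Eq. (8) means that $\prod_j\psi_a(m_j^2)=\int h_a\,dF$. Using (iii), a partial integration and then (i), we find

$$
\begin{aligned}
B(a)&\le\int_0^\infty e^{-\sigma(\xi-\xi_s)}\,dF(\xi)=\sigma\int_0^\infty e^{-\sigma(\xi-\xi_s)}F(\xi)\,d\xi\\
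&\le\sigma F(\xi_s)\int_0^\infty e^{-(\xi-\xi_s)/(2\xi_s)}\,d\xi=\sqrt e\,\Big(2+\frac1{\theta\xi_s}\Big)\,\xi_sF'(\xi_s).
\end{aligned}
$$

The minimum $B(a_*)$ obeys the same bound. Eqs. (11) and (12) then give

$$
\frac1{\epsilon(a_*)}\le\sqrt e\,(2+2\sqrt2)\,D<8D .\tag{14}
$$

The left-hand side is the mean number of trials per event, and this proves the result stated in the Introduction. The minimum need not be located accurately. If $B(a)$ exceeds it by some factor, the bound grows by that factor and the events remain exact.

## 3 Some Results of the Model

The first consequence concerns the weights $R_n$, which determine the multiplicity distribution. Define

$$
\bar R_n(s)=\frac{e^{-bU}\prod_j\psi_{a_*}(m_j^2)}{2W\sinh\xi_s\;I(a_*)} ,
$$

which contains only one-dimensional integrals. Eq. (10) says that $R_n=\epsilon(a_*)\bar R_n$, and therefore

$$
\frac{\bar R_n(s)}{8D}<R_n(s)\le\bar R_n(s)\tag{15}
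$$

for all multiplicities, masses and energies. Moreover, $\bar R_n$ times the accepted fraction of $L$ trials is an unbiased estimate of $R_n$. Its relative variance is $(1/\epsilon-1)/L$, which is less than $8D/L$.

The multiplicity and the flavors can be generated exactly without computing any $R_n$. Consider a finite list of channels $c$ above threshold, each an ordered set of at least two hadrons with given masses. Let the probability of a channel be proportional to $w_cR_c(s)$. In [3], for instance, $w_c$ contains the combinatorial, vector meson and strangeness factors and a normalization $N^n$.

We choose $c$ with a probability proportional to $w_c\bar R_c$ and make one trial in that channel. After a rejection we choose the channel again. A channel is then accepted with a probability proportional to $w_c\bar R_c\epsilon_c=w_cR_c$, as required. The mean number of trials is

$$
\frac{\sum_cw_c\bar R_c}{\sum_cw_cR_c}<8\,\langle D\rangle ,\tag{16}
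$$

where the average is over the physical events. Channels which are rare in the model thus cost little, even close to their thresholds. For a finite hadron spectrum we show in Appendix 3 that $\langle D\rangle=O(\ln^2s)$. The numbers $\bar R_c$ must be tabulated once for each energy. One entry for each unordered set of masses is enough, and for a single species there are fewer than $\sqrt s/m$ entries.

Table 1 shows the size of the bound for the value of $b$ used in [3].

| $n$ | 6 | 12 | 20 |
|---|---|---|---|
| mean number of trials, at any $s$ | $<47$ | $<117$ | $<234$ |

*Table 1. The bound (14) for $b=0.58\ \mathrm{GeV}^{-2}$ and all $m_j=0.5$ GeV.*

The adjustment of $a$ is essential for such a uniform bound. At fixed $a$ the mass of a cluster of two or more hadrons has a fixed continuous distribution. The probability that the cluster fits into the available energy then tends to zero at the threshold of the channel. This applies to our trial, and also to the longitudinal algorithm of [6] when it is used for a given channel with $n\ge4$.

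The entries in Table 1 are worst-case guarantees. We have made no simulations, and we do not claim to improve on the efficiency measured in [6] at that particular energy. Gluons and flavor-dependent values of the physical parameter $a$ are not treated. If the area law is also to reweight the transverse momenta, as in [6], these can be included in the label $c$. Eq. (16) then holds with integrals in place of sums, but we have not bounded the cost of drawing $c$ in that case.

## Appendix 1. The convexity of $\xi$ and the growth of $F$

Consider $\xi$ along a straight line with direction $v$, at a point where $\xi>0$. Differentiating Eq. (6) twice gives

$$
\xi'\sinh\xi=\overline{v_{jk}\sinh x_{jk}},\qquad \xi''\sinh\xi+\xi'^2\cosh\xi=\overline{v_{jk}^2\cosh x_{jk}}\equiv H .
$$

By the Cauchy–Schwarz and Jensen inequalities,

$$
\xi'^2\sinh^2\xi\le H\;\overline{\big(\cosh x_{jk}-1/\cosh x_{jk}\big)}\le H\Big(\cosh\xi-\frac1{\cosh\xi}\Big)=H\,\frac{\sinh^2\xi}{\cosh\xi}.
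$$

Hence $\xi'^2\cosh\xi\le H$ and $\xi''\ge0$. The only zero of $\xi$ is at $x=0$, where $\xi$ is continuous and minimal. It is therefore convex on the lines through the origin as well. (This is an instance of the convexity of generalized means [11].)

For Eq. (12) we need the fact that $F$ is independent of the rank ordering. For $R_n$ this is stated without proof in [3], and it is implicit in [5]. A direct argument uses the operation known for polygons as recutting [12].

Take two adjacent hadrons, reflect both momenta in their common rest frame, and exchange their ranks. The rapidity of the pair is unchanged, and so is the rapidity of the lower rank minus that of the higher rank. These two variables are related to $(y_j,y_{j+1})$ by a unit Jacobian, for either order of the masses, so the phase space is preserved. The term of $V$ belonging to the pair is unchanged. The rest of $V$, and $S$, depend on the pair only through its total momentum. Thus $\mu$ and $\xi$ are preserved, and $F$ is symmetric in the masses.

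Now assign each hadron at random to one of two groups. The product of the two mass sums has the mean value $W/2$, so for some division it is at least $W/2$. By the symmetry we may let the first group of this division occupy the lowest ranks. The invariant masses $M_1,M_2$ of the groups are at least their mass sums, and hence

$$
M_1M_2\ge W/2,\qquad \gamma\equiv(M_1+M_2)^2-M^2\ge0 .
$$

We use as variables the relative rapidities inside each group and the rapidity difference $y$ between the groups. The Jacobian is one, and $V=V_1+V_2+bM_1M_2e^{-y}$, where $V_1$ and $V_2$ depend only on the internal variables. With these held fixed, the condition $\xi(x)\le\xi$ becomes $|y|\le\Delta(\xi)$, where

$$
4M_1M_2\sinh^2(\Delta/2)=4W\sinh^2(\xi/2)-\gamma .\tag{17}
$$

We put $\Delta=0$ when the right-hand side is negative. Then $F$ is an integral, with a positive and $\xi$-independent weight, of the continuous functions

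$$
J(\xi)=\int_{-\Delta}^{\Delta}g(y)\,dy,\qquad g(y)=\exp\big(-bM_1M_2e^{-y}\big).
$$

Suppose that $\Delta>0$. Since $g$ increases, $J\le2\Delta\, g(\Delta)$ and $J'\ge g(\Delta)\Delta'$. The logarithmic derivative of Eq. (17) gives $\Delta'\coth(\Delta/2)\ge\coth(\xi/2)$. Eq. (17) also gives

$$
\sinh(\Delta/2)\le\sqrt2\,\sinh(\xi/2)\le\sinh(\xi/\sqrt2),
$$

so that $\Delta\le\sqrt2\,\xi$. As $y\coth(y/2)$ increases and $\coth$ decreases for positive arguments, $\Delta\coth(\Delta/2)\le\sqrt2\,\xi\coth(\xi/2)$. Altogether

$$
\frac{J'}{J}\ge\frac{\Delta'}{2\Delta}\ge\frac{\coth(\xi/2)}{2\Delta\coth(\Delta/2)}\ge\frac1{2\sqrt2\,\xi}.
$$

Thus $\xi^{-1/(2\sqrt2)}J(\xi)$ never decreases. The same is then true of $\xi^{-1/(2\sqrt2)}F(\xi)$, which proves Eq. (12).

## Appendix 2. The parameter $a$

Let $\langle\cdot\rangle_s$ denote the average with the density $f_a(z;s)$. The slope used in Section 2 is $\sigma=2bW\sinh\xi_s\,\langle u\rangle_s$, which is continuous in $a$. The density is proportional to $(1-z)^a\varphi(z)$, where $\varphi(z)=z^{-1}e^{-bs(1-z)/z}$ is positive, continuous and bounded, with $\varphi(1)=1$.

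For $a\to-1$ we therefore have $(a+1)\psi_a(s)\to1$. Eq. (3) gives $\psi_a(s)\langle u\rangle_s\le1/(bs)$, and so $\sigma\to0$.

For $a\to\infty$ and any small $\delta$, the weight of $z>2\delta$ is at most a constant times $(1-2\delta)^a$. The weight of $z<\delta$ is at least a constant times $(1-\delta)^a$. The distribution thus concentrates at $z=0$, and $\sigma\to\infty$. Consequently $\sigma$ takes every positive value.

The function $B$ diverges at both ends. For $a\to-1$ it behaves as $(a+1)^{1-n}$. For $a\to\infty$ we choose $s'$ with $M^2<s'<s$, and use Eq. (8) and Jensen's inequality:

$$
B(a)\ge\mu\{S\le s'\}\,\frac{\psi_a(s')}{\psi_a(s)}\ge\mu\{S\le s'\}\,e^{b(s-s')\langle u\rangle_s}\to\infty .
$$

Hence the minimum exists. At $a=a_*$ we have

$$
\sum_j\langle\ln(1-z)\rangle_{m_j^2}=\langle\ln(1-z)\rangle_s ,
$$

so the $n$ hadrons together take the same mean logarithmic step as one particle of mass $\sqrt s$.

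There are no other local minima. For any constant $B_0$, Eqs. (3) and (8) give

$$
\psi_a(s)\,[B(a)-B_0]=\int_0^\infty\frac{du}{u}\,e^{-(a+1)\tau}\,e^{-bsu}\Big[\int e^{-b(S-s)u}\,d\mu-B_0\Big],\qquad\tau=\ln(1+1/u).
$$

The bracket is convex in $u$ and changes sign at most twice. A Laplace transform has no more real zeros than its integrand has sign changes [13]. So $B$ takes each value at most twice, which means that it first decreases and then increases. Any bracketing search finds $a_*$.

Step 1 of the generator is also efficient for all $a$. By Eq. (13) the density of $\ln u$ is log-concave, with its maximum at $bm^2u(1+u)=a+1$. Devroye's method [14] samples any normalized log-concave density with a known maximum in four attempts on average.

## Appendix 3. The number of trials at high energy

Assume a finite set of species, with masses between $m_-$ and $m_+$. Let the weights $w_c$ be independent of $s$, with a sum over the $n$-body channels of at most $K^n$ for some $K$. Below, $s$ is large and $C$ denotes constants independent of $n$ and $s$.

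Integrating Eq. (9) over $\omega$ and $\xi$ gives $\xi_sF'(\xi_s)\le DF(\xi_s)$. Together with Eqs. (10) and (12) this implies

$$
\frac{e^{-bU}F(\xi_s)}{4\sqrt2\,W\xi_s\sinh\xi_s}\le R_c(s)\le\frac{D\,F(\xi_s)}{2W\xi_s^2}\le Cn^2\,\frac{F(\xi_s)}{\xi_s^2}.\tag{18}
$$

The lower bound, applied to one fixed channel, shows that $\sum_cw_cR_c\ge1/(Cs^2)$.

For the upper bound, fix $a$ so large that $\psi_a(m_-^2)\le1/(2K)$. The region $u<1/(bs)$ in Eq. (3) gives $\psi_a(s)\ge s^{-a-1}/C$. In a channel with $\xi_s\ge1$, Eq. (8) then yields

$$
F(\xi_s)/\xi_s^2\le F(\xi_s)\le B(a)\le Cs^{a+1}(2K)^{-n}.
$$

In a channel with $\xi_s<1$ we estimate $F$ directly. Eq. (6) gives $\sinh(|x_j|/2)\le(\sqrt W/m_-)\sinh(\xi/2)$, and hence $|x_j|\le\xi\sqrt W/m_-$. Jensen's inequality gives $V\ge bWe^{-\xi}$. Therefore

$$
F(\xi_s)\le\big(2\xi_s\sqrt W/m_-\big)^{n-1}e^{-bW/e}.
$$

Since $n(n-1)m_-^2\le2W\le n^2m_+^2$, this gives $F(\xi_s)/\xi_s^2\le C(2K)^{-n}$ for $n\ge3$.

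By Eq. (18), the probability of a multiplicity $n\ge3$ is thus at most $Cn^2s^{a+3}2^{-n}$. The multiplicities above $(a+4)\log_2s$ make a vanishing contribution to $\langle n^2\rangle$. As $D\le Cn^2$, we obtain $\langle D\rangle=O(\ln^2s)$.
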